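\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Nevanlinna characteristic of $f(z+\eta)$]{A short proof of the
Chiang--Feng theorem on the Nevanlinna characteristic of $f(z+\eta)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chiang and Feng showed that a meromorphic function $f$ of finite order
$\sigma$ satisfies
$T(r,f(z+\eta))=T(r,f)+O(r^{\sigma-1+\varepsilon})+O(\log r)$.
We derive this from Jensen's formula in about a page. The increment
$T(er,f)-T(r,f)$ is an average of weighted counts of $a$-points, and the
weight has Lipschitz constant $1/r$. A shift therefore changes the increment
very little, and the theorem follows by summing a geometric series. The same
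lines prove the companion theorem for the counting function.
\end{abstract}

\maketitle

\section{Introduction}

All meromorphic functions in this paper are defined on the whole plane
$\mathbf{C}$. We use the standard symbols $m$, $n$, $N$ and $T=m+N$ of
Nevanlinna theory \cite{Hay}. We fix a complex number $\eta\ne0$ and write
$f_\eta(z)=f(z+\eta)$.

Ablowitz, Halburd and Herbst \cite{AHH} suggested testing a difference
equation for integrability by asking whether it has meromorphic solutions of
finite order. To carry out such a test one has to compare $T(r,f_\eta)$ with
$T(r,f)$. A comparison valid for every meromorphic function,
\begin{equation}\label{E:GO}
 (1+o(1))\,T(r-|\eta|,f)\le T(r,f_\eta)\le(1+o(1))\,T(r+|\eta|,f),
\end{equation}
appears in the book of Gol'dberg and Ostrovskii \cite[p.~66]{GO}, and
\cite[Lemma~1]{AHH} is a similar upper bound. For functions of finite order
$\sigma$, Chiang and Feng \cite[Theorem~2.1]{CF} obtained the formula
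\begin{equation}\label{E:CF}
 T(r,f_\eta)=T(r,f)+O(r^{\sigma-1+\varepsilon})+O(\log r).
\end{equation}
They treat $N$ and $m$ separately. For $m$ they use the Poisson--Jensen
formula to prove that $m(r,f_\eta/f)=O(r^{\sigma-1+\varepsilon})$; an
estimate of this kind was found independently by Halburd and Korhonen
\cite{HK}. The extension of \eqref{E:CF} to several variables by Cao and Xu
\cite{CX} also goes through the quotient $f_\eta/f$.

The simplest earlier proof of \eqref{E:CF} that we know is that of Zheng and
Korhonen \cite[\S2]{ZK}, who build on \cite{GO} and avoid the quotient. They
regard the characteristic as the counting function of the Riesz measure of a
subharmonic function. An inclusion of discs, a substitution and an
integration by parts bound its shift in terms of its values up to the radius
$r+|\eta|$. A second estimate returns from $r+|\eta|$ to $r$, and the opposite
inequality comes from exchanging $f$ and $f_\eta$.

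We shall compare the \emph{increments} of the two characteristics between $r$
and $er$. For increments, all of these steps are replaced by one observation:
a cut-off function of slope at most $1/r$ changes by at most $|\eta|/r$ when
it is translated by $\eta$.

The results are stated in \S2. Two lemmas in \S3 prepare for the proofs, which
occupy \S4 and \S5. In \S6 we compare the argument with the earlier ones.

\section{Main results}

For $s\ge0$ put
\[
 E_s(r)=\begin{cases} r^{s-1}, & s>1,\\ \log r, & s=1,\\ 1, & s<1.\end{cases}
\]
All $O$-terms refer to $r\to\infty$, with no exceptional set. The first two
theorems contain Theorems 2.1 and 2.2 of \cite{CF}.

\begin{theorem}\label{T:char}
If $f$ is meromorphic and $T(r,f)=O(r^s)$, then
\[
 T(r,f_\eta)=T(r,f)+O(E_s(r)).
\]
In particular, if $f$ has finite order $\sigma$, then \eqref{E:CF} holds for
every $\varepsilon>0$.
\end{theorem}

\begin{theorem}\label{T:count}
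If $f$ is meromorphic and $N(r,f)=O(r^s)$, then
\[
 N(r,f_\eta)=N(r,f)+O(E_s(r)).
\]
In particular, if the poles of $f$ have finite exponent of convergence
$\lambda$, then for every $\varepsilon>0$
\[
 N(r,f_\eta)=N(r,f)+O(r^{\lambda-1+\varepsilon})+O(\log r).
\]
\end{theorem}

The slightly sharper error term $E_s$ can also be read off from
\cite[\S2]{ZK}; our contribution is the proof. It rests on an inequality for
the increments
\[
 \widehat T(r,f)=T(er,f)-T(r,f),\qquad \widehat N(r,f)=N(er,f)-N(r,f),
\]
which needs no growth assumption and has no additive error.

\begin{theorem}\label{T:step}
Let $f$ be meromorphic, and let $\Phi$ stand for either $T$ or $N$. Then
\begin{equation}\label{E:step}
 \big|\widehat\Phi(r,f_\eta)-\widehat\Phi(r,f)\big|
 \le\frac{|\eta|}{r}\,\widehat\Phi(4r,f),\qquad r\ge|\eta|.
\end{equation}
\end{theorem}

The next example, which is not used in the proofs, shows that the logarithm in
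$E_1$ is necessary. In particular $T(r,f_\eta)-T(r,f)$ need not be
$O(T(Kr,f)/r)+O(1)$ for any constant $K$, so it is essential that
\eqref{E:step} concerns increments.

\begin{example}
Let $f(z)=\Gamma(z)/\Gamma(z+\frac12)$ and $\eta=1$. The poles of $f$ are
simple and lie at $0,-1,-2,\dots$. Hence $N(r,f)=O(r)$ and
$N(r,f_1)=N(r,f)-\log r$. By Stirling's formula, $f$ is bounded on
$\{\Re z\ge0,\ |z|\ge1\}$. The reflection formula gives
$f(z)=\cot(\pi z)f(\frac12-z)$, so
$m(r,f)\le m(r,\cot\pi z)+O(1)=O(r)$. Thus $T(r,f)=O(r)$. Finally,
$f_1(z)/f(z)=z/(z+\frac12)\to1$ as $z\to\infty$, so $m(r,f_1)=m(r,f)+o(1)$.
Therefore
\[
 T(r,f_1)=T(r,f)-\log r+o(1).
\]
\end{example}

\begin{remark}
Theorem \ref{T:char} gives $T(r,f_\eta)\sim T(r,f)$ whenever the lower order
of $f$ exceeds $\sigma-1$. Without such a condition the error term in
\eqref{E:CF} may exceed $T(r,f)$ for arbitrarily large $r$, as is noted in
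\cite[\S2]{ZK}.
\end{remark}

\section{Two preliminary lemmas}

For $r>0$ define the cut-off function
\[
 w_r(z)=\begin{cases}
 1, & |z|\le r,\\
 \log(er/|z|), & r\le|z|\le er,\\
 0, & |z|\ge er.
 \end{cases}
\]
This is the integral of $dt/t$ over those $t\in[r,er]$ for which $|z|\le t$.
So the definition of $N$ gives
\begin{equation}\label{E:N}
 \widehat N(r,f)=\int_r^{er}\frac{n(t,f)}{t}\,dt=\sum_{f(z)=\infty}w_r(z),
\end{equation}
where each pole is repeated according to its multiplicity.

\begin{lemma}\label{L:weight}
For $r\ge|\eta|$ and all $z\in\mathbf{C}$,
\[
 |w_r(z-\eta)-w_r(z)|\le\frac{|\eta|}{r}\,w_{4r}(z).
\]
\end{lemma}

\begin{proof}
If $|z|>4r$, then $|z|$ and $|z-\eta|$ both exceed $er$, and the left side is
zero. If $|z|\le4r$, then $w_{4r}(z)=1$. The left side is at most $|\eta|/r$,
because $w_r$ is a continuous function of $|z|$ whose slope lies between
$-1/r$ and $0$.
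\end{proof}

The second lemma is H.~Cartan's classical identity \cite[Theorem~1.3]{Hay},
written for increments. We recall its proof.

\begin{lemma}[Cartan]\label{L:Cartan}
If $f$ is meromorphic and non-constant, then for $r>0$
\[
 \widehat T(r,f)=\frac1{2\pi}\int_0^{2\pi}
 \widehat N\Big(r,\frac1{f-e^{i\theta}}\Big)\,d\theta .
\]
\end{lemma}

\begin{proof}
Jensen's formula for $f-e^{i\theta}$ says that
\[
 N\Big(t,\frac1{f-e^{i\theta}}\Big)
 =N(t,f)+\frac1{2\pi}\int_0^{2\pi}\log|f(te^{i\phi})-e^{i\theta}|\,d\phi
 +C(\theta),
\]
where $C(\theta)$ does not depend on $t$. Subtract the case $t=r$ from the
case $t=er$, and average over $\theta$. Since
$\frac1{2\pi}\int_0^{2\pi}\log|\zeta-e^{i\theta}|\,d\theta=\log^+|\zeta|$ for
$\zeta\in\mathbf{C}$, the integral term averages to $m(t,f)$, and the lemma
follows. The two integrations may be interchanged because the integrand is
bounded above by the integrable function $\log^+|f(te^{i\phi})|+\log2$.
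\end{proof}

\section{Proof of Theorems \ref{T:char} and \ref{T:count}}

\begin{proof}
Let $\Phi$ be $T$ or $N$, suppose that $\Phi(r,f)=O(r^s)$, and put
$D(r)=\Phi(r,f_\eta)-\Phi(r,f)$. By Theorem \ref{T:step} there is a constant
$K$ such that
\[
 |D(et)-D(t)|\le\frac{|\eta|}{t}\,\widehat\Phi(4t,f)\le Kt^{s-1},
 \qquad t\ge|\eta|.
\]
Given $r\ge|\eta|$, write $r=e^kr_0$ with $|\eta|\le r_0<e|\eta|$ and an
integer $0\le k\le\log(r/|\eta|)$. The function $D$ is bounded on
$[\,|\eta|,e|\eta|\,]$, being a difference of monotone functions. Hence
\[
 |D(r)|\le|D(r_0)|+K\sum_{j=0}^{k-1}(e^jr_0)^{s-1}=O(E_s(r)).
\]

To obtain \eqref{E:CF}, take $s=\sigma+\varepsilon$. For the last assertion of
Theorem \ref{T:count}, take $s=\lambda+\varepsilon$; summing
$\log^+(r/|b|)\le s^{-1}(r/|b|)^s$ over the non-zero poles $b$ shows that
$N(r,f)=O(r^s)$.
\end{proof}

\section{Proof of Theorem \ref{T:step}}

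\begin{proof}
We may assume that $f$ is non-constant. The poles of $f_\eta$ are the points
$z-\eta$, where $z$ is a pole of $f$, and the multiplicities agree. By
\eqref{E:N} and Lemma \ref{L:weight},
\[
 \big|\widehat N(r,f_\eta)-\widehat N(r,f)\big|
 \le\sum_{f(z)=\infty}|w_r(z-\eta)-w_r(z)|
 \le\frac{|\eta|}{r}\,\widehat N(4r,f).
\]
This is \eqref{E:step} for $N$. Apply it to $1/(f-e^{i\theta})$ in place of
$f$ and average over $\theta$. By Lemma \ref{L:Cartan}, this gives
\eqref{E:step} for $T$.
\end{proof}

\section{Discussion}

Several ingredients of the proof are old. The idea of studying the shift of
$T$ by representing $T$ as a counting function belongs to \cite{GO}, and it is
central to \cite{ZK}. As far as we recall, Cartan's identity serves this
purpose already in the proof of \cite[Lemma~1]{AHH}. Comparing two counting
functions pole by pole is the method of \cite[\S5]{CF}, and decomposition into
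scales by Lipschitz cut-offs is a standard device of analysis. What we have
not seen elsewhere is the inequality \eqref{E:step} and the resulting proof.

Compared with \cite{CF}, the argument needs neither the Poisson--Jensen
formula nor any estimate of $f_\eta/f$, and $N$ and $T$ are handled together.
Compared with \cite{ZK}, it saves the following steps.
\begin{enumerate}
\item The functions $f$ and $f_\eta$ are compared on the same circles. There
is no substitution, no integration by parts, and no separate estimate of
$\Phi(r+|\eta|,f)-\Phi(r,f)$.
\item The inequality \eqref{E:step} is two-sided, and its right side involves
$f$ alone. So we need not show that $f_\eta$ has the same order as $f$ and
then exchange the two functions.
\item The weight $w_r$ is bounded, so points at or near $0$ and $\eta$ produce
no correction terms.
\item Jensen's formula is the only function-theoretic tool; subharmonic
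functions and Riesz measures do not appear.
\end{enumerate}
Since Lemma \ref{L:weight} is pointwise, it can be integrated against any
locally finite positive measure. Thus \eqref{E:step} also holds for the more
general counting functions of \cite{ZK}.

We have not reproved the estimate for $m(r,f_\eta/f)$ in \cite{CF,HK}. It is a
separate result, on which the applications in \cite{CF} to linear difference
equations with transcendental coefficients depend.

\end{document}
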